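\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TML}{\mathsf{TML}}
\newcommand{\PTML}{\mathsf{PTML}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\NEXP}{\textsf{NEXPTIME}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\QL}{\mathsf{Q}^1L}
\newcommand{\md}{\mathsf{md}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\wh}{\widehat}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\phi}{\varphi}

\title{Two variable Term Modal Logic:\\ exact complexity and arbitrary frame conditions}
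\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Padmanabha and Ramanujam showed that the two variable fragment of term modal logic ($\TML^2$) is decidable in 2-$\EXPSPACE$, using models with doubly exponentially many agents. We show that it is $\NEXP$-complete and that the optimal bound on agents and worlds is $2^{\Theta(n)}$. We then let the agents obey an arbitrary normal modal logic $L$, and prove that $\TML^2$ is decidable exactly when the one variable fragment of first order modal logic over $L$ is. For the fifteen logics of the modal cube we determine the complexity: it is $\EXPSPACE$-complete for $\lo{K4}$, $\lo{D4}$ and $\lo{S4}$, and $\NEXP$-complete for the other twelve, including $\lo{S5}$.
\end{abstract}

\section{Introduction}

Term modal logic ($\TML$), due to Fitting, Thalmann and Voronkov \cite{FTV}, indexes modalities by first order terms. The elements of the domain are read as agents, so the logic describes systems whose set of agents is not fixed in advance. Reading $\Box_x$ as `$x$ knows', two variables suffice for properties such as the following.
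\begin{itemize}
\item Every agent knows of some agent that it is faulty: $\forall x\exists y\,\Box_x F(y)$.
\item Whoever trusts an agent knows that this agent knows it:\\
$\forall x\forall y\,(P(x,y)\to\Box_x\Box_yP(x,y))$.
\end{itemize}

First order modal logic is undecidable with two variables \cite{KKZ}, and decidable fragments are usually obtained by restrictions such as monodicity \cite{WZ} or guardedness \cite{OC,Sht}. Padmanabha and Ramanujam \cite{PR19} proved that the two variable fragment $\TML^2$, without constants or equality, needs no such restriction. They showed that a satisfiable formula has a model with doubly exponentially many agents, and placed satisfiability between $\NEXP$ and 2-$\EXPSPACE$, leaving the gap open. Their journal version \cite{PR23} also shows that one constant brings undecidability and that equality destroys the finite model property. The decision procedure of \cite{PR19} is for arbitrary accessibility relations. The epistemic reading, however, calls for frame conditions such as those of $\lo{S5}$.

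In this paper we close the gap and extend the result to all normal modal logics. Every statement holds both for increasing and for constant agent models.
\begin{enumerate}
\item A satisfiable formula of length $n$ has a model with $2^{O(n)}$ worlds and agents. This is optimal, and satisfiability is $\NEXP$-complete (Corollary~\ref{cor:K}).
\item For every consistent normal modal logic $L$, satisfiability of $\TML^2$ over $L$ is Turing equivalent to that of one variable first order modal logic over $L$. The property of having models with finitely many agents also transfers in both directions (Theorem~\ref{thm:transfer}).
\item For the modal cube the complete picture is as follows (Theorems~\ref{thm:twelve} and~\ref{thm:three}).
\end{enumerate}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
logic & satisfiability & number of agents\\
\hline
$\lo K$ & $\NEXP$-complete & $2^{\Theta(n)}$\\
$\lo{K4},\lo{D4},\lo{S4}$ & $\EXPSPACE$-complete, also & may have to be infinite;\\
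 & with finitely many agents & if finite, $2^{O(n^3)}$ suffice\\
the other eleven & $\NEXP$-complete & $2^{O(n^2)}$\\
\hline
\end{tabular}
\end{center}

The idea is that a formula $\Diamond_x\psi(x,y)$ constrains only one row of the table of $2$-types at a world, namely the row of $x$. Along the edges of one agent, that row evolves as in a one variable modal logic. At each world a single row can be completed to a table by a classical two variable argument.

Several ingredients are known. The completion adapts the circular construction of Gr\"adel, Kolaitis and Vardi \cite{GKV}. Rows are treated by the quasimodel method \cite{GKWZ,WZ}. The gluing is the cactus construction for fusions \cite{GP}, which Kontchakov, Shkatov and Wolter \cite{KSW} used to show that decidability transfers to fusions of one variable logics. Their theorem is the closest precedent for our second result; it concerns a fixed set of modalities, without quantification over them. Hertling and Krommes \cite{HK} proved that $\lo{K4}\times\lo{S5}$ and $\lo{S4}\times\lo{S5}$ are $\EXPSPACE$-complete. This implies our lower bound for $\lo{K4}$ and $\lo{S4}$ with constant agents, and our Lemma~\ref{lem:chain} is a variant of their bound on chain lengths.

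\section{$\TML$ syntax and semantics}

The vocabulary is relational, without equality. Propositions are predicates of arity $0$.

\begin{definition}[$\TML^2$ syntax]
With $z\in\{x,y\}$ and $\bar z$ a tuple over $\{x,y\}$, formulas are given by
\[\phi::=P(\bar z)\mid\neg\phi\mid(\phi\land\phi)\mid\exists z\,\phi\mid\Diamond_z\phi .\]
The fragment in which all atoms are propositions is $\PTML^2$.
\end{definition}

The other connectives, $\forall$ and $\Box_z$ are abbreviations. The length of $\phi$ is its number of symbols, and $\md(\phi)$ is its modal depth.

\begin{definition}[Models]
An \emph{increasing agent model} $M=(W,D,\delta,R,\rho)$ has a set $W$ of worlds, a set $D$ of agents, a non-empty set $\delta(w)\subseteq D$ for each world, and a relation $R_a$ on $W$ for each agent, such that $wR_av$ implies $a\in\delta(w)\subseteq\delta(v)$. The valuation $\rho$ interprets the predicates over $\delta(w)$ at each $w$. It is a \emph{constant agent model} if $\delta(w)=D$ for all $w$.
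\end{definition}

For $a,b\in\delta(w)$ we write $M,w\models\phi[a,b]$ for truth under $x\mapsto a$, $y\mapsto b$. Quantifiers at $w$ range over $\delta(w)$, and $M,w\models\Diamond_x\psi[a,b]$ iff $M,v\models\psi[a,b]$ for some $v$ with $wR_av$. The clause for $\Diamond_y$ uses $R_b$. Unlike \cite{PR19} we allow uncountable models. All results remain true if only countable ones are allowed, since our constructions preserve countability.

Let $L$ be a consistent normal modal logic. An \emph{$L$-frame} is a Kripke frame validating $L$. These frames are closed under disjoint unions and generated subframes, and some one-point frame is among them \cite{Mak}. Put $W_a=\{w\mid a\in\delta(w)\}$. We call $M$ an \emph{$L$-model} if $(W_a,R_a)$ is an $L$-frame whenever $W_a\neq\emptyset$. The setting of \cite{PR19} is $L=\lo K$.

The \emph{modal cube} consists of the logics given by any combination of seriality ($\lo D$), reflexivity ($\lo T$), symmetry ($\lo B$), transitivity ($\lo 4$) and the Euclidean property ($\lo 5$). There are fifteen, which we group as
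\[\lo K,\lo D,\lo T,\lo{KB},\lo{DB},\lo{TB};\qquad
\lo{K5},\lo{D5},\lo{K45},\lo{D45},\lo{KB5},\lo{S5};\qquad \lo{K4},\lo{D4},\lo{S4}.\]

Since there is no equality, agents can be cloned. If $M$ is a constant agent model and $\pi:D'\to D$ is surjective, the \emph{pull-back} of $M$ has the same worlds and the agents $D'$. Agent $c$ has the relation $R_{\pi(c)}$, and $P(\bar c)$ holds where $P(\pi\bar c)$ does. By induction, a formula holds of $(a,b)$ in the pull-back iff it holds of $(\pi a,\pi b)$ in $M$.

For the cube, a standard relativisation (cf.\ \cite{PR19}) unifies the two semantics. Reserve a unary predicate $E$. Call a constant agent model \emph{monotone} if the sentence
\[\mu=\forall x\forall y\,(E(y)\to\neg\Diamond_x\neg E(y))\]
holds at every world. Let $\phi^E$ be the conjunction of $E(x)$, $E(y)$ and $\phi$ with its quantifiers relativised to $E$.

\begin{lemma}\label{lem:rel}
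Let $L$ be in the cube and let $\phi$ not contain $E$. Then $\phi$ has a constant agent $L$-model iff it has a monotone one, and $\phi$ has an increasing agent $L$-model iff $\phi^E$ has a monotone $L$-model. No direction increases the number of worlds or agents.
\end{lemma}
\begin{proof}
For the first claim make $E$ true everywhere. For the second, given an increasing agent model, interpret $E$ by $\delta$ and add an $R_a$-loop at each world outside $W_a$. Conversely, keep the worlds where $E$ is non-empty, let $\delta$ be the extension of $E$, and restrict $R_a$ to $W_a$, which is a generated subframe. In both directions truth is preserved by induction.
\end{proof}

For a sentence $\chi$ put $\boxdot^0\chi=\chi$ and $\boxdot^{k+1}\chi=\chi\land\forall x\,\Box_x\boxdot^k\chi$. This says that $\chi$ holds at all worlds within $k$ steps.

\section{Two variable fragment}

\subsection{Stars and grids}

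Let $\psi^-$ be the result of exchanging $x$ and $y$ throughout $\psi$. A finite set $\Sigma$ of formulas is \emph{closed} if it is closed under $\psi\mapsto\psi^-$ and contains the immediate subformulas of its members of the form $\neg\psi$, $\psi\land\chi$ and $\exists z\,\psi$. Fix a closed $\Sigma$ and put $N=2^{|\Sigma|}$. A \emph{type} is a set $t\subseteq\Sigma$ that respects the truth tables of $\neg$ and $\land$. Its converse is $t^-=\{\psi^-\mid\psi\in t\}$.

\begin{definition}[Star, row, grid]
A \emph{star} is a pair $(t_0,S)$, where $S$ is a set of types and $t_0\in S$ is the \emph{central} type, such that:
\begin{itemize}
\item[(S1)] $t_0^-=t_0$, and atoms of $\Sigma$ with the same predicate are all in $t_0$ or all outside it;
\item[(S2)] an atom in which $y$ does not occur belongs to all types of $S$ or to none;
\item[(S3)] for $\exists y\,\psi\in\Sigma$ and $t\in S$, we have $\exists y\,\psi\in t$ iff $\psi$ belongs to some type of $S$.
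\end{itemize}
A \emph{row} on a set $D$ with \emph{centre} $a\in D$ is a map $f$ from $D$ to types such that $(f(a),f[D])$ is a star, called the star of $f$. For a cardinal $m\geq1$, the row is \emph{$m$-thick} if it takes each of its values at least $m$ times on $D\setminus\{a\}$. A \emph{grid} on $D$ is a map $\tau$ from $D\times D$ to types such that $\tau(b,a)=\tau(a,b)^-$ and each $\tau(a,\cdot)$ is a row with centre $a$.
\end{definition}

In any model, $\tp_w(a,b)=\{\psi\in\Sigma\mid M,w\models\psi[a,b]\}$ defines a grid on $\delta(w)$. The star of $\tp_w(a,\cdot)$ is \emph{the star of $a$ at $w$}. Conversely, suppose that a world $w$ is labelled with a grid $\tau$ on $\delta(w)$. Call $\psi\in\Sigma$ \emph{correct at $w$} if, for all $a,b\in\delta(w)$, we have $M,w\models\psi[a,b]$ iff $\psi\in\tau(a,b)$.

\begin{lemma}\label{lem:val}
The valuation at $w$ can be chosen so that all atoms of $\Sigma$ are correct. If moreover all formulas $\Diamond_x\psi$ in a closed set $\Sigma'\subseteq\Sigma$ are correct at $w$, then all of $\Sigma'$ is.
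\end{lemma}
\begin{proof}
We check that $\tau$ prescribes at most one truth value for each ground atom. One with two distinct arguments arises only from an atom $\alpha$ at $(a,b)$ and from $\alpha^-$ at $(b,a)$, and these agree. Suppose all its arguments equal $c$, and it arises from $\alpha$ at $(a,b)$. By (S2) and taking converses, $\alpha\in\tau(a,b)$ iff $\alpha\in\tau(c,c)$, and by (S1) this does not depend on $\alpha$. A proposition has the same value in $\tau(a,b)$, $\tau(a,a')$, $\tau(a',a)$ and $\tau(a',b')$.

The second claim follows by induction on length. Use (S3) for $\exists y$, and the fact that $\psi^-$ is correct whenever $\psi$ is for $\exists x$ and $\Diamond_y$.
\end{proof}

\begin{definition}[Coherence]
A set $Q$ of stars is \emph{coherent} if
\begin{itemize}
\item[(C1)] for all $s,s'\in Q$ there is a type $t$ of $s$ such that $t^-$ is a type of $s'$;
\item[(C2)] the set of types occurring in $Q$ is closed under converse.
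\end{itemize}
For a set $G$ of stars, $\wh G$ is the union of its coherent subsets.
\end{definition}

The stars of a grid form a coherent set. Also, each $s\in\wh G$ lies in a coherent subset of $G$ with at most $N+1$ members: besides $s$, keep one star for each type that occurs.

\begin{lemma}[Completion]\label{lem:comp}
Let $Q$ be coherent, and let $f$ be a $3Nm$-thick row on $D$ with centre $a$ and star in $Q$. There is a grid $\tau$ on $D$ with $\tau(a,\cdot)=f$ all of whose rows are $m$-thick and have stars in $Q$.
\end{lemma}
\begin{proof}
For each type $t$ occurring in $Q$ choose $s_t\in Q$ containing $t$. By (C1), choose a value $u_t$ of $f$ such that $u_t^-$ occurs in $s_t$. By thickness there are pairwise disjoint sets $B_{t,i}\subseteq f^{-1}(u_t)\setminus\{a\}$ of size $m$, for all such $t$ and $i\in\mathbb Z_3$. Give each $b\in B_{t,i}$ the colour $i$ and the star $\sigma(b)=s_t$. Give every other $b\neq a$ the colour $0$ and the star $\sigma(b)=s_{f(b)^-}$, which exists by (C2). In both cases $f(b)^-$ occurs in $\sigma(b)$.

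Whenever we define $\tau(b,c)$, we let $\tau(c,b)$ be its converse. Put $\tau(a,b)=f(b)$, and for $b\neq a$ let $\tau(b,b)$ be the central type of $\sigma(b)$. If $b$ has colour $i$ and $t$ occurs in $\sigma(b)$, put $\tau(b,c)=t$ for all $c\in B_{t^-,i+1}$. Note that $t^-$ occurs in $\sigma(c)$. As there are three colours, no pair is treated from both ends. For each remaining pair use (C1) to choose $\tau(b,c)$ in $\sigma(b)$ with converse in $\sigma(c)$. The row of each $b\neq a$ is now $m$-thick with star $\sigma(b)$.
\end{proof}

\subsection{Bounded agent property}

\begin{theorem}\label{thm:K}
Let $d=\md(\phi)$, and let $n_j$ be the number of distinct subformulas of $\phi$ that have an occurrence under exactly $j$ modalities. If $\phi$ has a constant agent model, then it has one with $2^{O(n_0+\dots+n_d)}$ worlds and agents.
\end{theorem}
\begin{proof}
Let $\Sigma_j$ consist of the subformulas $\psi$ counted by $n_j$ and the formulas $\psi^-$. It is closed, and $\Diamond_x\psi\in\Sigma_j$ implies $\psi\in\Sigma_{j+1}$. Put $N_j=2^{|\Sigma_j|}$ and $\kappa_j=6N_j^2+1$, and define
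\[A_{d+1}=1,\qquad V_{d+1}=0,\qquad A_j=\kappa_jA_{j+1},\qquad V_j=1+\kappa_j^2\,|\Sigma_j|\,V_{j+1}.\]
Then $A_0$ and $V_0$ are within the stated bound. Let $M$ be a constant agent model of $\phi$. The theorem is the case $j=0$ of the following claim.

\medskip\noindent\textbf{Claim.} For each $j\le d$, every $\Sigma_j$-star realised in $M$ is realised in a constant agent model with at most $V_j$ worlds and $A_j$ agents.

\medskip
We use downward induction on $j$. Let the star be realised at $w$. Take a $6N_j$-thick row with this star on a set $B$ of size $\kappa_j$. By Lemma~\ref{lem:comp} it extends to a grid $\tau$ on $B$ whose rows are $2$-thick and have stars realised at $w$. The new model has the agents $D=B\times\{1,\dots,A_{j+1}\}$. Its root carries the grid $((b,i),(c,i'))\mapsto\tau(b,c)$ and the valuation from Lemma~\ref{lem:val}. For $j=d$ there are no modal formulas and we are done.

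For $j<d$, say that a $\Sigma_{j+1}$-type $u$ \emph{fits} a $\Sigma_j$-type $t$ if $\chi\in u$ implies $\Diamond_x\chi\in t$ for all $\Diamond_x\chi\in\Sigma_j$. We create one successor of the root for each $b,c\in B$ and each $\Diamond_x\psi\in\tau(b,c)$.

Choose an agent $b^*$ whose star at $w$ is that of $\tau(b,\cdot)$. Choose $c^*$ with $\tp_w(b^*,c^*)=\tau(b,c)$, taking $c^*=b^*$ if $c=b$. Choose $v$ with $wR_{b^*}v$ and $M,v\models\psi[b^*,c^*]$. By induction, the $\Sigma_{j+1}$-star of $b^*$ at $v$ is the star of an agent $e$ at a world $v'$ of a small model $M'$. Let $g$ be the row of $e$ at $v'$. For every agent $c'$ of $M$, the $\Sigma_{j+1}$-type of $(b^*,c')$ at $v$ fits its $\Sigma_j$-type at $w$. Therefore:
\begin{itemize}
\item[(i)] $g(e)$ fits $\tau(b,b)$;
\item[(ii)] some $g(e_0)$ contains $\psi$ and fits $\tau(b,c)$, with $e_0=e$ if $c=b$;
\item[(iii)] every value of $g$ fits some value of $\tau(b,\cdot)$;
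\item[(iv)] every value of $\tau(b,\cdot)$ is fitted by some value of $g$.
\end{itemize}
We define a surjection $\pi$ from $D$ onto the agents $e_1,\dots,e_A$ of $M'$, where $A\le A_{j+1}$, such that $g(\pi(c',i))$ always fits $\tau(b,c')$. Put $\pi(b,i)=e$ and $\pi(c,i)=e_0$ for all $i$. For each $i\le A$, by (iii) and $2$-thickness, choose $c_i\notin\{b,c\}$ such that $g(e_i)$ fits $\tau(b,c_i)$, and put $\pi(c_i,i)=e_i$. Use (iv) for the remaining arguments. Add a fresh copy of the pull-back of $M'$ along $\pi$, with an edge from the root to $v'$ for every agent $(b,i)$.

If $\Diamond_x\psi\in\tau(b,c)$, the successor just built makes it true of all pairs $((b,i),(c,i'))$. Conversely, if it is true of such a pair, it belongs to $\tau(b,c)$, because the types at all successors fit. By Lemma~\ref{lem:val} all of $\Sigma_j$ is correct at the root. The model has at most $V_j$ worlds.
\end{proof}

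\begin{corollary}\label{cor:K}
For increasing and for constant agents, a satisfiable $\TML^2$ formula of length $n$ has a model with $2^{O(n)}$ worlds and agents. Satisfiability is $\NEXP$-complete for $\TML^2$ and for $\PTML^2$.
\end{corollary}
\begin{proof}
We have $\sum_jn_j\le n$, which settles constant agents. For increasing agents apply Theorem~\ref{thm:K} to $\phi^E\land\boxdot^d\mu$, which has length $O(n)$. Delete all edges leaving worlds that are not within $d-1$ steps of the world satisfying this formula. The result is a monotone model of $\phi^E$, and Lemma~\ref{lem:rel} applies.

To decide satisfiability, guess a model of this size. Only ground atoms with at most two distinct arguments matter. Then evaluate every subformula at every triple $(w,a,b)$. The lower bound holds already for $\FO^2$ without equality \cite{Fur}, and passes to $\PTML^2$ as shown in \cite{PR19}.
\end{proof}

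\subsection{Example}

The bound cannot be improved. The following sentence has length $O(n)$:
\[\forall x\exists y\Big(C_1(x)\land\bigwedge_{i\le n}\Big[\big(C_{i+1}(x)\leftrightarrow(C_i(x)\land P_i(x))\big)\land\big(P_i(y)\leftrightarrow(P_i(x)\leftrightarrow\neg C_i(x))\big)\Big]\Big).\]
With the $C_i$ as carries, it says that every $n$-bit number coded by the $P_i$ has a successor modulo $2^n$. So it forces $2^n$ agents. Adding the conjunct
$\forall x\big(\Diamond_x\top\land\bigwedge_{i\le n}[(P_i(x)\to\Box_xp_i)\land(\neg P_i(x)\to\Box_x\neg p_i)]\big)$
keeps it satisfiable and also forces $2^n$ worlds.

\section{Arbitrary frame conditions}

Fix $L$, one of the two semantics, and a formula $\phi$ of length $n$ and modal depth $d$. From now on $\Sigma$ consists of all subformulas $\psi$ of $\phi$, $\Diamond_x\top$ and $\Diamond_x\neg E(y)$, together with the formulas $\psi^-$. The last two formulas are needed only in Section~\ref{sec:cube}.

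\subsection{Gluing}

\begin{definition}[Row model, component]
A \emph{row model of rank $k\ge1$} consists of:
\begin{itemize}
\item an $L$-frame $(V,R)$ generated by a root $r$, where $v$ has rank $\rk(v)=k-\mathrm{dist}(r,v)$;
\item sets $D_v$ of agents that increase along $R$, and are all equal in the constant agent case;
\item a centre $a\in D_r$ and, for each $v$ of non-negative rank, a row $f_v$ on $D_v$ with centre $a$.
\end{itemize}
We require, for all $v$, all $b\in D_v$ and all $\Diamond_x\psi\in\Sigma$ of modal depth at most $\rk(v)$, that
\[\Diamond_x\psi\in f_v(b)\quad\text{iff}\quad\psi\in f_u(b)\text{ for some $u$ with }vRu.\tag{$*$}\]
A \emph{component} is a row model in which each $f_v$ is extended to a grid $\tau_v$ on $D_v$ with $\tau_v(a,\cdot)=f_v$.
\end{definition}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\GG_0,\dots,\GG_d$ be sets of grids. Suppose that for all $1\le k\le d$, all $\tau\in\GG_k$ and every $a$ in the domain of $\tau$, there is a component of rank $k$ with centre $a$ such that $\tau_r=\tau$ and $\tau_v\in\GG_{\rk(v)}$ whenever $\rk(v)\ge0$. If a type of a grid in $\GG_d$ contains $\phi$, then $\phi$ has an $L$-model.
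\end{lemma}
\begin{proof}
Start with one world of rank $d$, labelled with this grid. It has no \emph{owner}. Treat every world $w$ as follows, for each $a\in\delta(w)$ other than its owner.
\begin{itemize}
\item If $\rk(w)\ge1$, attach a fresh copy of the component for the grid of $w$, the rank of $w$ and the centre $a$. Its root is identified with $w$, and its edges are $R_a$-edges. The new worlds keep their agent sets, ranks and grids, and have owner $a$.
\item If $\rk(w)\le0$, let $w$ alone form a one-point $L$-frame for $R_a$.
\end{itemize}
New worlds have smaller rank than $w$, so the process stops. Each world of $W_a$ lies in exactly one of the frames created for $a$. Thus $(W_a,R_a)$ is a disjoint union of $L$-frames. At worlds with a grid, take the valuation from Lemma~\ref{lem:val}; elsewhere it is arbitrary.

We show by induction on $h$ that formulas of modal depth at most $h$ are correct at worlds of rank at least $h$. By Lemma~\ref{lem:val} it suffices to consider $\Diamond_x\psi$, with $h\geq1$. The $R_a$-successors of such a world $w$ are its successors in a single component with centre $a$, and they have rank at least $h-1$. So $(*)$ and the induction hypothesis give correctness. Take $h=d$.
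\end{proof}

Completion now lets us forget about grids.

\begin{lemma}\label{lem:rows}
Let $G_0,\dots,G_d$ be sets of stars and $A\geq1$ a cardinal. Suppose that for $1\le k\le d$, each $s\in G_k$ is the star of $f_r$ in a row model of rank $k$ with at most $A$ agents, in which the star of $f_v$ lies in $\wh G_{\rk(v)}$ for all $v\ne r$ of non-negative rank. If a type of a star in $\wh G_d$ contains $\phi$, then $\phi$ has an $L$-model with at most $(d+1)(3N^2(3NA)^d+1)$ agents.
\end{lemma}
\begin{proof}
Put $m_k=(3NA)^k$, and take disjoint sets $U_0,\dots,U_d$ of size $3N^2m_d+1$. Let $\GG_k$ be the set of grids on subsets of $U_k\cup\dots\cup U_d$ whose rows are $m_k$-thick and have stars in $G_k$. Take a $3Nm_d$-thick row on $U_d$ with the given star in $\wh G_d$. Lemma~\ref{lem:comp} extends it to a grid in $\GG_d$, one of whose types contains $\phi$.

It remains to verify the hypothesis of Lemma~\ref{lem:glue}. Let $\tau\in\GG_k$ be a grid on $D$ and $a\in D$. Take the row model for the star of $\tau(a,\cdot)$, with centre $a_0$. Since $m_k=A\cdot3Nm_{k-1}$, there is $\pi:D\to D_r$ with $\pi(a)=a_0$ and $f_r\circ\pi=\tau(a,\cdot)$, such that every element of $D_r$ has at least $3Nm_{k-1}$ preimages other than $a$. Extend $\pi$ by giving each agent of the row model outside $D_r$ this many preimages in $U_{k-1}$.

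Replace each $D_v$ by $\pi^{-1}(D_v)$ and each $f_v$ by $f_v\circ\pi$. This pull-back preserves stars and $(*)$, and its rows are $3Nm_{k-1}$-thick. Put $\tau_r=\tau$. For every other $v$ of non-negative rank, Lemma~\ref{lem:comp} extends its row to a grid in $\GG_{\rk(v)}$.
\end{proof}

\subsection{Transfer from one variable}

Let $\QL$ be first order modal logic with one modality $\Diamond$, unary predicates and the single variable $y$. It is interpreted over $L$-frames with increasing or constant domains, matching the semantics chosen for $\TML^2$. With constant domains it is the product logic $L\times\lo{S5}$ \cite{GKWZ}. We call the elements of its domains agents too.

\begin{theorem}\label{thm:transfer}
For every consistent normal modal logic $L$ and either semantics:
\begin{enumerate}
\item satisfiability of $\TML^2$ in $L$-models and satisfiability of $\QL$ are Turing equivalent, by reductions that run in at most doubly exponential time;
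\item the same holds for satisfiability with finitely many agents;
\item finitely many agents suffice for all satisfiable formulas of one logic iff they do for the other.
\end{enumerate}
\end{theorem}
\begin{proof}
To reduce $\QL$ to $\TML^2$, replace $\Diamond$ by $\Diamond_x$. A model of the original formula becomes an $L$-model by letting $R_a$ be the restriction of $R$ to $W_a$, for each agent $a$. Conversely, restrict an $L$-model of the translation to $(W_a,R_a)$, where $a$ is the value of $x$. Neither step adds agents.

For the other direction take a unary predicate $P_\psi$ for each $\psi\in\Sigma$. For a type $t$, let $t(y)$ say that $P_\psi(y)$ holds exactly for $\psi\in t$. For a star $s=(t_0,S)$ put
\[s(y)=t_0(y)\land\bigwedge_{t\in S}\exists y\,t(y)\land\forall y\bigvee_{t\in S}t(y).\]
Let $G_0$ be the set of all stars. For $k\ge1$, let $G_k$ consist of the stars $s$ for which the $\QL$ formula
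\[s(y)\ \land\ \bigwedge_{j=1}^{k}\Box^j\!\!\bigvee_{s'\in\wh G_{k-j}}\!\!s'(y)\ \land\ \bigwedge_{j=0}^{k-1}\Box^j\,\forall y\!\bigwedge_{\Diamond_x\psi\in\Sigma}\!\big(P_{\Diamond_x\psi}(y)\leftrightarrow\Diamond P_\psi(y)\big)\tag{$\dagger$}\]
is satisfiable. We claim that $\phi$ has an $L$-model iff a type of a star in $\wh G_d$ contains $\phi$.

Let $M$ be an $L$-model. We show by induction on $k$ that all stars realised in $M$ lie in $\wh G_k$. Given $a\in\delta(w)$, work on the frame $(W_a,R_a)$ and make $P_\psi(b)$ true at $v$ iff $M,v\models\psi[a,b]$. By the induction hypothesis, $(\dagger)$ for the star of $a$ at $w$ holds at $w$ under $y\mapsto a$. So all stars at $w$ are in $G_k$, and they form a coherent set.

Conversely, take a model of $(\dagger)$ at a world $r$ under $y\mapsto a$. Restrict it to the subframe generated by $r$ and put $f_v(b)=\{\psi\mid P_\psi(b)\text{ holds at }v\}$. This is a row model with centre $a$ as required by Lemma~\ref{lem:rows}. That lemma proves the claim.

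There are at most $N2^N$ stars, and $\wh G_k$ is found by inspecting subsets of $G_k$ of size at most $N+1$. This proves (1). For (2), define $G_k$ by satisfiability of $(\dagger)$ with finitely many agents. The same proof applies, with $A$ finite in Lemma~\ref{lem:rows}. For (3), if finitely many agents suffice for $\QL$, the two definitions of $G_k$ agree. The converse follows from the first reduction.
\end{proof}

For example, $\lo{K4.3}\times\lo{S5}$ is decidable \cite[Chapter~6]{GKWZ}. Hence $\TML^2$ is decidable over constant agent $\lo{K4.3}$-models.

\section{The modal cube}\label{sec:cube}

By Lemma~\ref{lem:rel} it suffices throughout this section to look for \emph{monotone constant agent} $L$-models of a formula $\phi$, which may contain $E$. In the gluing we take the one-point frame to be a loop.

\subsection{Twelve logics with the bounded agent property}

\begin{theorem}\label{thm:twelve}
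Let $L$ be a logic of the cube other than $\lo{K4},\lo{D4},\lo{S4}$. For either semantics, a formula of length $n$ with an $L$-model has one with $2^{O(n^2)}$ agents and $2^{O(n^3)}$ worlds. Satisfiability in $L$-models is $\NEXP$-complete.
\end{theorem}
\begin{proof}
We use the familiar device of adding instances of the axioms. Write $\Diamond,\Box$ for $\Diamond_x,\Box_x$ and consider the schemes
\begin{gather*}
\text{(D) }\Diamond\top\qquad\text{(T) }\alpha\to\Diamond\alpha\qquad\text{(B) }\alpha\to\Box\Diamond\alpha\qquad\text{(4) }\Diamond\Diamond\alpha\to\Diamond\alpha\\
\text{(5}'\text{) }(\Diamond\alpha\lor\Diamond\Diamond\alpha\lor\Diamond\Diamond\Diamond\alpha)\to(\Box\Diamond\alpha\land\Box\Box\Diamond\alpha).
\end{gather*}
Scheme (5$'$) is valid in Euclidean frames, since the worlds reachable from a given world in one or more steps all see each other. Let $\chi$ be the conjunction of $\mu$ and the universal closures of the instances, for $\Diamond_x\alpha\in\Sigma$, of those schemes that are valid in $L$-frames.

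If $\phi$ has a monotone $L$-model, then $\phi\land\boxdot^d\chi$ is satisfiable. This formula has $O(n)$ distinct subformulas and modal depth $O(n)$. By Theorem~\ref{thm:K} it holds at a world $w_0$ of a constant agent model $M$ with $2^{O(n^2)}$ worlds and agents, which need not be an $L$-model. Let $\GG_k$ be the set of grids of the worlds within $d-k$ steps of $w_0$.

Given such a world $w$, with $k\ge1$, and an agent $a$, we build a component of rank $k$. Its worlds are $R_a$-paths from $w$ of length at most $k$, and the root $r$ is the empty path. A path carries the grid of its endpoint, and $\chi$ holds at that endpoint. Call an edge from a path ending in $u$ to a path ending in $v$ \emph{safe} if $M,v\models\alpha[a,b]$ implies $M,u\models\Diamond\alpha[a,b]$, for all $b$ and all $\Diamond_x\alpha\in\Sigma$. For $(*)$ it suffices that, at worlds of positive rank, all outgoing edges are safe and each diamond has a witness.

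\emph{The first group of six logics.} Take all paths of length at most $k$, with an edge from each path to its one-step extensions. These edges are safe and supply the witnesses. If $L$ is symmetric add the converse edges, which are safe by (B). If $L$ is reflexive add all loops, which are safe by (T). If $L$ is serial add loops at the paths of length $k$, which have rank $0$. Shorter paths have extensions by (D). The result is an $L$-frame.

\emph{The six Euclidean logics.} Let $X$ and $X'$ be the sets of paths of length $1$ and $2$. If $X=\emptyset$, then $L$ is not serial by (D), and we take $r$ alone, without edges. Otherwise put
\[C=\begin{cases}X\cup X'&\text{if $L\in\{\lo{K5},\lo{D5}\}$ and $k\ge2$},\\
X\cup\{r\}&\text{if $L\in\{\lo{KB5},\lo{S5}\}$},\\
X&\text{otherwise.}\end{cases}\]
The frame on $C\cup\{r\}$ with the edges $(\{r\}\times X)\cup(C\times C)$ is an $L$-frame. Edges from $r$ to $X$ are safe and supply the witnesses for $r$. Edges within $X\cup X'$ are safe by (5$'$) at $w$. If $r\in C$, the edges from $X$ to $r$ are safe by (B). So is the loop at $r$: from $\alpha$ at $w$ we get $\Box\Diamond\alpha$, then $\Diamond\Diamond\alpha$ as $X\ne\emptyset$, then $\Diamond\alpha$ by (4).

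Finally let $\Diamond\alpha$ hold at a path other than $r$ of positive rank, so that $k\ge2$. If $L$ is transitive, this path is in $X$, and (4) at $w$ gives a witness in $X$. Otherwise (5$'$) gives $\Box\Diamond\alpha$ at $w$, and hence a witness in $X'$.

In both groups the distance of a path from $r$ is its length. So Lemma~\ref{lem:glue} applies and gives an $L$-model of $\phi$ with the agents of $M$. Each of its worlds is determined by a labelled path of length at most $d$ in $M$, so there are $2^{O(n^3)}$ worlds. Each edge is safe or a loop. As $\Diamond_x\neg E(y)\in\Sigma$ and $\mu$ is a conjunct of $\chi$, the model is monotone. The complexity bounds follow as in Corollary~\ref{cor:K}.
\end{proof}

\subsection{The logics $\lo{K4}$, $\lo{D4}$ and $\lo{S4}$}

Let $L$ be one of these three logics, and write $\boxplus\xi$ for $\xi\land\Box_x\xi$. As is known for the corresponding products \cite{GKWZ}, finitely many agents do not always suffice. Consider
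\[\boxplus\Big(\exists y\,P(y)\land\forall y\big(P(y)\to\Diamond_x\boxplus\neg P(y)\big)\Big).\]
It holds in the model with worlds and agents $\mathbb N$, where all $R_a$ are $\le$ and $P(e)$ holds at $w$ iff $e\ge w$. In any transitive model it yields a chain of worlds $w_i$ and agents $e_i$ such that $P(e_i)$ holds at $w_i$ and fails at all later $w_j$. So the $e_i$ are distinct. We therefore study both general and finite agent satisfiability.

A \emph{point} is a type marked either \emph{central} or \emph{ordinary}. We identify a star $(t_0,S)$ with the set consisting of the central point $t_0$ and the ordinary points $t\in S$. For points $p,q$ of the same kind, or for unmarked types, put
\[p\preceq q\quad\text{iff}\quad\text{for all }\Diamond_x\psi\in\Sigma:\ \text{if $\psi\in q$ or $\Diamond_x\psi\in q$, then $\Diamond_x\psi\in p$.}\]
This relation is transitive. The \emph{class} $\beta(p)$ is the set of formulas $\Diamond_x\psi$ in $p$, tagged with the kind of $p$. The relation $p\preceq q$ depends on $p$ only through $\beta(p)$, and it implies $\beta(q)\subseteq\beta(p)$.

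For a star $s$ let $\dn s=\{p\mid p\preceq q\text{ for some }q\in s\}$ and $\up s=\{q\mid p\preceq q\text{ for some }p\in s\}$. Put $s\preceq s'$ if $s\subseteq\dn s'$ and $s'\subseteq\up s$. Let $\ell=2N(4N+1)$.

\begin{lemma}\label{lem:chain}
Let $s_0\preceq\dots\preceq s_h$ with $h>\ell$, and let $q_i\in s_i$ for $1\le i\le h$. There are $1\le i<j\le h$ with $q_i=q_j$, $s_{j-1}\preceq s_i$ and $s_{i-1}\preceq s_j$.
\end{lemma}
\begin{proof}
There are at most $2N$ points. By transitivity, $\up s_i$ decreases and $\dn s_i$ increases with $i$. So the pair $(\up s_{i-1},\dn s_i)$ takes at most $4N+1$ values, and the triple $(\up s_{i-1},\dn s_i,q_i)$ is the same for some $i<j$. Then $s_{j-1}\subseteq\dn s_j=\dn s_i$ and $s_i\subseteq\up s_{i-1}=\up s_{j-1}$, which means $s_{j-1}\preceq s_i$. Exchanging $i$ and $j$ gives $s_{i-1}\preceq s_j$.
\end{proof}

A type $t$ is \emph{admissible} if it does not contain both $E(y)$ and $\Diamond_x\neg E(y)$, contains $\Diamond_x\top$ when $L$ is serial, and satisfies $t\preceq t$ when $L=\lo{S4}$. All types realised in monotone $L$-models are admissible.

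\begin{definition}[Demands]
A \emph{demand} of a star $s$ is a pair $(p,\psi)$ with $p\in s$ and $\Diamond_x\psi\in p$. A star $s'$ \emph{meets} it \emph{by} $q\in s'$ if $s\preceq s'$, $p\preceq q$ and $\psi\in q$. It does so \emph{stationarily} if in addition $\beta(q)=\beta(p)$, the same classes occur in $s$ and $s'$, and $q'\preceq q'$ for all $q'\in s'$.

Let $H$ be a set of stars with admissible types. A set $F\subseteq H$ is \emph{saturated} if each demand of a star in $F$ is met by a star in $F$. Let $\sat(H)$ be the union of the saturated subsets of $H$. Put $F_{-1}=\emptyset$. Let $F_h$ consist of the stars in $H$ each of whose demands is met by a star in $F_{h-1}$, or stationarily by a star in $H$. Let $\fin(H)=F_\ell$.
\end{definition}

\begin{lemma}\label{lem:nec}
Suppose that all stars of an agent $a$ in a monotone $L$-model lie in $H$. Then they lie in $\sat(H)$. If the model has finitely many agents, they lie in $\fin(H)$.
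\end{lemma}
\begin{proof}
Let $(p,\psi)$ be a demand of the star of $a$ at $w$. Choose $b$ with $\tp_w(a,b)=p$, taking $b=a$ if $p$ is central. Choose $v$ with $wR_av$ and $\psi\in\tp_v(a,b)$. As $R_a$ is transitive, $\tp_w(a,c)\preceq\tp_v(a,c)$ for all $c$. So the star of $a$ at $v$ meets the demand, and the stars of $a$ form a saturated set.

With finitely many agents, consider the number $\sum_c|\beta(\tp_w(a,c))|$. It does not increase from $w$ to $v$. If it is unchanged, then every agent keeps its class and the demand is met stationarily. By induction on this number, every star of $a$ lies in some $F_h$. The sets $F_h$ increase with $h$; call the least such $h$ the \emph{height} of the star.

A star of height $h\ge1$ has a demand that is met by a star of height $h-1$ and by none of smaller height. Iterating, we get $s_0\preceq\dots\preceq s_h$, where $s_i$ has height $h-i$ and meets such a demand of $s_{i-1}$ by a point $q_i$. If $h>\ell$, Lemma~\ref{lem:chain} gives $i<j$ such that $s_j$ meets this demand of $s_{i-1}$ as well. This is a contradiction, so $h\le\ell$.
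\end{proof}

A constant agent row model is \emph{over $H$} if all its rows have stars in $H$, and $(*)$ holds at all worlds for all $\Diamond_x\psi\in\Sigma$. By transitivity, $uRv$ then implies $f_u(b)\preceq f_v(b)$. Such a row model can be given any rank $k\geq1$, and all worlds other than the root then have rank $k-1$.

\begin{lemma}\label{lem:suf}
Every star in $\sat(H)$ is the star of the root of a row model over $H$ with countably many agents. For a star in $\fin(H)$, $2^{O(n^2)}$ agents suffice.
\end{lemma}
\begin{proof}
Let $f$ be a row with centre $a$ and star $s$, and let $\Diamond_x\psi\in f(b)$. This gives a demand $(f(b),\psi)$, where $f(b)$ is central iff $b=a$. Suppose that $s'$ meets it by $q$. A \emph{witness row} is a row $f'$ on the same set, with centre $a$ and star $s'$, such that $f'(b)=q$ and $f(c)\preceq f'(c)$ for all $c$.

For each ordinary $t'\in s'$ fix an ordinary $t\in s$ with $t\preceq t'$, and call $\beta(t)$ the \emph{source} of $t'$. To get a witness row, give $a$ the central type of $s'$ and $b$ the type $q$. Then give each ordinary $t'\in s'$ to some agents other than $a,b$ from its source class. Finally give each remaining $c$ any type $t'$ of $s'$ with $f(c)\preceq t'$, which exists as $s\preceq s'$.

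\emph{Saturated sets.} If $f$ is $\aleph_0$-thick, we can give each $t'$ to infinitely many agents, so that $f'$ is $\aleph_0$-thick too. Start with such a row on $\mathbb N$. Build a tree in which each node has a child carrying a witness row for every $b$ and $\Diamond_x\psi\in f(b)$, always choosing stars in a saturated set. Take the transitive closure, and add loops if $L=\lo{S4}$. The witness rows give one direction of $(*)$. Transitivity of $\preceq$ and admissibility give the other. If $L$ is serial, so is the frame, because all types contain $\Diamond_x\top$.

\emph{Finitely many agents.} Put $\nu_h(i)=(3N(h+1))^{i+1}$. For $h\geq1$ we have $\nu_h(i)-\nu_{h-1}(i)\ge3N(3N(h+1))^i$, and therefore
\[\nu_h(i)\ \ge\ 1+N+\nu_{h-1}(i)+N\,\nu_{h-1}(i-1).\tag{$\ddagger$}\]
Call a row \emph{$h$-large} if each ordinary class $B$ of its star is the class of at least $\nu_h(|B|)$ agents other than the centre. We prove by induction on $h$ that every $h$-large row $f$ with star in $F_h$ is the root row of a row model over $H$. For each $b$ and $\Diamond_x\psi\in f(b)$ there are two cases.

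Suppose that $s'\in H$ meets the demand stationarily. Each ordinary class has more than $N$ agents other than $a$. So there is a row $f'$ with centre $a$, star $s'$ and $f'(b)=q$ in which every agent keeps its class. It is a witness row, since all points of $s'$ satisfy $q'\preceq q'$. Create one world carrying $f'$.

Otherwise some $s'\in F_{h-1}$ meets the demand. Give each ordinary $t'\in s'$ to one agent from its source. For each ordinary class $B'$ of $s'$, pick one $t'$ in that class and give it to $\nu_{h-1}(|B'|)$ further agents from its source. A class $B$ of size $i$ serves only classes $B'\subseteq B$. So it supplies at most $N+\nu_{h-1}(i)+N\nu_{h-1}(i-1)$ agents. By $(\ddagger)$ there are enough, even when $b$ is avoided. The witness row is $(h-1)$-large, so by induction it is the root row of a row model over $H$. Take a fresh copy of this model.

Let $C$ be the set of worlds created in the first case, and $Y$ the union of the models from the second. Add a root $r$ carrying $f$. Let every world of $C\cup\{r\}$ see every world of $C\cup Y$, and add a loop at $r$ if $L=\lo{S4}$. The frame is transitive. We have $f(c)\preceq f_v(c)$ for all $v\in C\cup Y$, and all witnesses for $f$ are present, so $(*)$ holds at $r$. It holds in $C$ as well, because every agent has the same class there as at $r$. Seriality follows as before, so we have an $L$-frame.

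Finally, every star has an $\ell$-large row on at most $1+N\nu_\ell(|\Sigma|)=2^{O(n^2)}$ agents.
\end{proof}

\begin{theorem}\label{thm:three}
Let $L\in\{\lo{K4},\lo{D4},\lo{S4}\}$. For either semantics, satisfiability in $L$-models is $\EXPSPACE$-complete, and so is satisfiability in $L$-models with finitely many agents. A formula of length $n$ that has an $L$-model with finitely many agents has one with $2^{O(n^3)}$ agents.
\end{theorem}
\begin{proof}
Let $G_0$ be the set of stars with admissible types. Put $G_k=\sat(\wh G_{k-1})$ for the general problem, and $G_k=\fin(\wh G_{k-1})$ for the finite agent problem. We claim that $\phi$ has a monotone $L$-model of the required kind iff a type of a star in $\wh G_d$ contains $\phi$.

By Lemma~\ref{lem:nec} and induction on $k$, all stars realised in such a model lie in $\wh G_k$. Conversely, Lemmas~\ref{lem:suf} and~\ref{lem:rows} give an $L$-model, with $2^{O(n^3)}$ agents in the finite case. Each of its edges is a loop or comes from the pull-back of a row model over some $\wh G_k$. Along the latter edges $f_u(b)\preceq f_v(b)$, so by admissibility the model is monotone.

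\medskip\noindent\emph{Upper bound.} A star takes $2^{O(n)}$ bits. We verify membership in $\wh G_k$ and $G_k$ nondeterministically, by recursion on $k$. For $\wh G_k$, guess a coherent set of at most $N+1$ stars containing the given one, and verify that each is in $G_k$. For $\fin(H)$, where $H=\wh G_{k-1}$, follow the definition of $F_\ell$ depth first, guessing the stars that meet the demands.

For $\sat(H)$, also search depth first, storing the current branch $s_0\preceq\dots\preceq s_h$ and verifying that each new star is in $H$. Skip a demand of $s_h$ if it is met by a star on the branch. Otherwise guess a star $s_{h+1}$ meeting it by a point $q_{h+1}$, and descend. No branch has $h>\ell$. For otherwise Lemma~\ref{lem:chain} gives $i<j$ with $q_i=q_j$ and $s_{j-1}\preceq s_i$, and the demand that created $s_j$ would have been skipped. The stars visited in a successful search form a saturated set. Conversely, guessing within a saturated set always succeeds.

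Each of the $d+1$ levels of the recursion uses space $2^{O(n)}$. By Savitch's theorem both problems are in $\EXPSPACE$.

\medskip\noindent\emph{Lower bound.} Consider a tiling system with two sets of tiles $\Theta_0,\Theta_1$, a number $m$ in unary, and a prescribed initial segment of the bottom line. Call $c\in\{0,1\}^{2^m}$ \emph{winning} if the $2^m\times2^m$ square has a tiling that extends this segment and uses only tiles from $\Theta_{c_j}$ in line $j$. It is $\EXPSPACE$-hard to decide whether
\[\exists c_0\,\forall c_1\,\exists c_2\cdots\forall c_{2^m-1}\ (c\text{ is winning}).\]
Indeed, $\EXPSPACE$ is alternating exponential time \cite{CKS}. Let the machine alternate strictly between existential and universal binary choices. In the usual encoding of its runs by tilings, let every tile of line $j$ also record the choice made in step $j$.

We use $m$ unary predicates for the line number of an agent, $m$ for its column number, one for each tile, and three more, $Y_0,Y_1$ and $\mathit{Tok}$. The usual $\FO^2$ description of tilings gives an equality-free sentence $\mathit{Acc}$ of polynomial length that says the following.
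\begin{itemize}
\item Some agent has coordinates $(0,0)$, and the right and upper neighbours within the square of each represented cell are represented.
\item Each agent has exactly one tile, which depends only on its coordinates. The tiles match and extend the segment.
\item If $Y_b(x)$ holds and $y$ is in the same line as $x$, then the tile of $y$ is in $\Theta_b$.
\end{itemize}
Let $\mathit{first}$, $\mathit{last}$ and $\mathit{odd}$ be the evident properties of line numbers. Let $\mathit{next}(y,x)$ say that the line of $x$ directly follows that of $y$. Put
\[\mathit{Move}_b=\Diamond_x\Big(Y_b(y)\land(\mathit{last}(y)\to\mathit{Acc})\land\big(\neg\mathit{last}(y)\to\exists x\,(\mathit{next}(y,x)\land\mathit{Tok}(x))\big)\Big).\]
Our formula is the conjunction of
\begin{gather*}
\exists y\,(\mathit{first}(y)\land\mathit{Tok}(y)),\qquad\boxplus\forall y\bigwedge\nolimits_\lambda(\lambda(y)\to\Box_x\lambda(y)),\\
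\boxplus\forall y\Big(\mathit{Tok}(y)\to(\mathit{Move}_0\lor\mathit{Move}_1)\land\big(\mathit{odd}(y)\to\mathit{Move}_0\land\mathit{Move}_1\big)\Big),
\end{gather*}
where $\lambda$ ranges over $Y_0$, $Y_1$, the line predicates and the negated line predicates.

Suppose that it holds in an increasing agent $\lo{K4}$-model. The existential player maintains, before move $j$, a world at which an agent $e_j$ of line $j$ satisfies $\mathit{Tok}$. For even $j$ she chooses $c_j$ so that $\mathit{Move}_{c_j}$ holds of $e_j$; for odd $j$ both choices are available. She then passes to a world witnessing $\mathit{Move}_{c_j}$. By transitivity, $\boxplus$ covers all the worlds visited. So at the last world each $e_j$ still has line $j$ and satisfies $Y_{c_j}$, and $\mathit{Acc}$ holds. Hence $c$ is winning.

Conversely, fix a winning strategy. The worlds are the partial plays that follow it, the agents are the cells of the square, and each $R_a$ is the prefix order. At a play $c$, a cell of line $j$ satisfies $\mathit{Tok}$ iff $j=|c|$, and satisfies $Y_b$ iff $j<|c|$ and $c_j=b$. At a complete play the tile predicates describe a tiling witnessing that it is winning. This is a finite constant agent $\lo{S4}$-model of the formula. So the reduction is correct for all the problems in the theorem.
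\end{proof}

\section{Discussion}

The complexity of $\TML^2$ over arbitrary relations is that of $\FO^2$, and the same is true for the epistemic logics $\lo{S5}$ and $\lo{D45}$. For all fifteen logics of the cube, a formula that has a model with finitely many agents has one with at most exponentially many. We have shown the exponent to be optimal only for $\lo K$, and we do not claim that the exponents $n^2$ and $n^3$ for the other logics are best possible.

Outside the cube, Theorem~\ref{thm:transfer} reduces decidability to the one variable fragment, but its doubly exponential overhead does not give exact complexity bounds. It would be interesting to know when this overhead can be avoided. Finally, all our constructions clone agents, so they do not apply to the language with equality.

\end{document}
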